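# Adding a boundary without rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpi, Kawahigashi and Longo showed how to add a boundary to a two-dimensional Möbius covariant net $\mathcal B\supset\mathcal A\otimes\mathcal A$ when $\mathcal A$ is completely rational. We prove that a boundary can be added if and only if $\mathcal A$ has the split property. Consequently, a two-dimensional conformal net admits a conformal boundary if and only if $c_L=c_R$. We show that the construction gives all boundary conditions for finite index inclusions and, up to closure, for split discrete conformal inclusions. An example shows that discreteness cannot be dropped.

## 1. Introduction

Longo and Rehren [LR] described boundary conformal field theory by nets of von Neumann algebras on the half-plane. Carpi, Kawahigashi and Longo [CKL] started from an irreducible inclusion $\mathcal B\supset\mathcal A\otimes\mathcal A$ on the full plane, with $\mathcal A$ completely rational. They constructed a representation of $\mathcal B$ on the half-plane, proved that it is a finite sum of irreducible boundary theories, and proved that every irreducible boundary theory occurs in it.

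The strongest later results known to me are these.

- Bischoff, Kawahigashi and Longo [BKL] classified the boundary conditions of maximal $\mathcal B$ by Q-systems, again for completely rational $\mathcal A$.
- Del Vecchio and Giorgetti [DG] constructed phase boundaries (defects) for discrete inclusions of infinite index. They left the completeness of their construction open.
- Gui [Gu] constructed the Cardy-type open/closed theory of an arbitrary conformal net. There the bulk net is an output, and bulk theories not of Cardy type are left open.
- Choi, Lam and Rayhaun [CLR] gave a physical argument that the known conformal boundary conditions of the $SU(2)_1$ model are complete.

None of these adds a boundary to an arbitrary given non-rational bulk net. We do so under a hypothesis that is also necessary. We assume no finite index, discreteness, strong additivity or diffeomorphism covariance.

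The state we use is that of [CKL]. The main new step is positivity of the energy, which [CKL] obtain from complete rationality. For products of infinite index sectors, positivity was known under strong additivity [BCL] or diffeomorphism covariance [We]. Section 5 gives a direct argument that needs neither.

## 2. Setting and results

### Conventions

Hilbert spaces are separable, and inner products are linear in the second variable. An *interval* is a bounded nonempty open interval of $\mathbb R$. An *arc* is a nonempty, nondense, open connected subset $K$ of $S^1=\mathbb R\cup\{\infty\}$, and $K'$ is the interior of its complement. We write $J<I$ if $\sup J<\inf I$.

Double cones are products $O=I\times J$ of intervals in the coordinates $t\pm x$. Let $\mathcal K_+$ be the set of those with $J<I$, and let $L_O$ be the convex hull of $I\cup J$. We often use the following fact.

**(Conn)** Let $D\subset\mathbb R$ be open and connected. Any two $O\in\mathcal K_+$ with $\overline{L_O}\subset D$ are joined by a chain of inclusions among such double cones.

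Indeed, each of the two lies in a common such double cone with $I\times J$, once $I$ and $J$ are close enough to the two ends of $D$.

Let $G$ be the universal cover of $PSL(2,\mathbb R)$. It acts on the universal cover of $S^1$, in which we fix a copy of $\mathbb R$. Call $g\in G$ *admissible* for an interval $K$ if $g\overline K\subset\mathbb R$. These $g$ form a connected open set. Admissible for $O\in\mathcal K_+$ means admissible for $L_O$. A family of maps indexed by regions is *consistent* if it is compatible with inclusions.

Let $(\mathcal A,U_0,\Omega_0)$ be a local Möbius covariant net on $S^1$, acting on $\mathcal H_0$. Put $\alpha_g=\operatorname{Ad}U_0(g)$, and let $\omega_0$ be the vacuum state. We use the standard properties of such nets: Reeh–Schlieder, Haag duality, factoriality and additivity. We also use the Mautner phenomenon: in a unitary representation of $G$, a vector fixed by the translations or by the dilations is fixed by $G$. See [GL] and the references there.

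Put $N(I\times J)=\mathcal A(I)\bar\otimes\mathcal A(J)$. The net $\mathcal A$ is *split* if, for each $O\in\mathcal K_+$, the map $a\otimes a'\mapsto aa'$ extends to a normal isomorphism
$$\kappa_O:N(O)\to\mathcal A(I)\vee\mathcal A(J).$$
Equivalently, a type I factor lies between $\mathcal A(K_1)$ and $\mathcal A(K_2)$ whenever $\overline{K_1}\subset K_2$ [DL]. In this case put $\omega_+=\omega_0\circ\kappa_O$.

### Bulk theories

A *two-dimensional net* is an isotonous, local family of factors $\mathcal B(O)$ on $\mathcal H_B$, with a unitary representation $U_B$ of $G\times G$, such that:

- $\operatorname{Ad}U_B(g,h)\mathcal B(I\times J)=\mathcal B(gI\times hJ)$ for admissible $g,h$;
- the two lightlike translation groups $U_L(t),U_R(t)$ have positive generators;
- there is an invariant unit vector $\Omega_B$, unique up to a phase and cyclic for each $\mathcal B(O)$.

A *bulk theory* $\mathcal B\supset\mathcal A\otimes\mathcal A$ is such a net with consistent, $G\times G$-covariant, normal unital embeddings $\iota:N(O)\to\mathcal B(O)$. Write
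$$\ell(a)=\iota(a\otimes1),\qquad r(a)=\iota(1\otimes a),\qquad \beta_g=\operatorname{Ad}U_B(g,g).$$
There is a vacuum-preserving conditional expectation $\iota E$, where $E:\mathcal B(O)\to N(O)$; see §3.

### Boundaries

A *boundary representation* is a triple $(\pi,U,\Omega)$ on a Hilbert space $\mathcal H$ with these properties.

- **(B1)** $(\pi_O)_{O\in\mathcal K_+}$ is a consistent family of normal unital representations of the $\mathcal B(O)$.
- **(B2)** $U$ is a positive energy representation of $G$, and $\operatorname{Ad}U(g)\circ\pi_O=\pi_{gO}\circ\beta_g$ for admissible $g$.
- **(B3)** $\Omega$ is a $U$-invariant unit vector, cyclic for each $\pi_O(\mathcal B(O))$.
- **(B4)** $\pi_{K\times J}(\ell(a))=\pi_{I\times K}(r(a))$ for $J<K<I$ and $a\in\mathcal A(K)$. We call this operator $\sigma(a)$.

Its *state* is the family $\psi_O=\langle\Omega,\pi_O(\cdot)\Omega\rangle$. Consistent families of states carry the topology of pointwise convergence. A *boundary condition* is an irreducible boundary representation, up to unitary equivalence.

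Two spacelike members of $\mathcal K_+$ lie in a common member. So (B1) implies that the net $\pi_O(\mathcal B(O))$ is local, and (B3) then implies that $\Omega$ is separating. Each $\pi_O$ is faithful because $\mathcal B(O)$ is a factor. By Lemma 3, $\sigma$ is a representation of $\mathcal A$ on $S^1$. Thus, for irreducible inclusions, boundary representations are the boundary CFT nets of [CKL], together with a covariant local isomorphism with $\mathcal B$ identifying the chiral subnets.

### Further terminology

The net $\mathcal B$ is *split* if a type I factor lies between $\mathcal B(O)$ and $\mathcal B(\tilde O)$ whenever $\overline O\subset\tilde O$.

It is *conformal* if $U_B$ extends to a projective representation of $\widetilde{\mathrm{Diff}}_+(S^1)^2$ that acts covariantly, and acts trivially on $\mathcal B(O)$ for diffeomorphisms fixing $O$ pointwise. The localized diffeomorphisms then generate a subnet $\mathrm{Vir}_{c_L}\otimes\mathrm{Vir}_{c_R}$ [KL].

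A *conformal boundary* of a conformal net is a triple satisfying (B1)–(B3) and
$$\pi_{K\times J}(U_B(\gamma,1))=\pi_{I\times K}(U_B(1,\gamma))\quad\text{up to a phase}$$
for $J<K<I$ and $\gamma$ supported in $K$. This is the integrated form of the condition $T_L=T_R$ on the stress tensor.

The *inclusion is conformal* if $\mathcal B$ is conformal, $\mathcal A$ is diffeomorphism covariant with implementers $u(\gamma)$, and $\ell(u(\gamma))=U_B(\gamma,1)$, $r(u(\gamma))=U_B(1,\gamma)$ up to phases for localized $\gamma$. It is *semisimple* if
$$\mathcal H_B\cong\bigoplus_i\mathcal H_{\rho_i}\otimes\mathcal H_{\tau_i}\tag{1}$$
for irreducible representations $\rho_i,\tau_i$ of $\mathcal A$ on $S^1$. It is *discrete* if, in addition, all of these have finite index.

### Results

**Theorem A.** A bulk theory $\mathcal B\supset\mathcal A\otimes\mathcal A$ has a boundary representation if and only if $\mathcal A$ is split. In that case $\varphi=\omega_+\circ E$ is the state of a boundary representation, which we call *canonical*. If moreover $\mathcal B$ is split, every boundary representation is a direct integral of boundary conditions.

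We write $\varphi=\int_X\varphi_x\,d\mu(x)$ for the resulting decomposition of the canonical state.

**Corollary B.** A two-dimensional conformal net has a conformal boundary if and only if $c_L=c_R$. If the net is split, the boundary can be chosen irreducible, with a unique vacuum, and satisfying all the conditions of [LR, Definition 2.2] relative to $\mathrm{Vir}_{c_L}$.

**Theorem C (completeness).** Let $\mathcal A$ be split.

1. If $E$ has finite index $\lambda$, the canonical representation is a sum of at most $\lambda$ boundary conditions, and every boundary condition occurs exactly once.
2. Suppose $\iota N(O)=\mathcal B(O)^\Gamma$, where $\Gamma$ is a compact group of unitaries that fixes $\Omega_B$, commutes with $U_B$ and normalizes each $\mathcal B(O)$. Then any two boundary conditions are related by an element of $\Gamma$.
3. Suppose $\mathcal B$ is split and the inclusion is conformal and discrete. Then the state of every boundary condition lies in the closure of $\{\varphi_x:x\in X_0\}$, for every conull $X_0\subset X$.

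**Theorem D (counting and sharpness).**

1. Let the inclusion be conformal and semisimple. Suppose it is discrete or $\mathcal A$ is strongly additive. Then the space of invariant vectors in the canonical representation has dimension
$$\#\{i:\rho_i\text{ has finite index and }\tau_i\cong\bar\rho_i\}.$$
2. Theorem C(3) is false if "discrete" is replaced by "semisimple".

In the setting of [CKL], $\mathcal A$ is split and the index is finite, so Theorems A and C(1) contain their main theorems.

For the $SU(2)_1$ model, $\mathrm{Vir}_1\otimes\mathrm{Vir}_1$ is the fixed point net of $SO(4)$ (see [Re]). By C(2), its boundary conditions relative to $\mathrm{Vir}_1$ form a single $SO(4)$-orbit. This proves, in the present framework, the completeness statement argued for in [CLR].

The necessity of $c_L=c_R$ is well known in physics; see [HOW]. The new direction in Corollary B is sufficiency. We do not claim that the resulting boundaries have discrete spectrum or finite boundary entropy.

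## 3. Preliminaries

**Lemma 1.** A consistent family $f$ of normal functionals on the interval algebras $\mathcal A(K)$, invariant under admissible elements, equals $f(1)\omega_0$.

*Proof.* Let $a\in\mathcal A(K)$. Take Cesàro means $a_T\in\mathcal A(K)$ of $a$ under the dilations contracting to a point of $K$. The mean ergodic theorem and the Mautner phenomenon give $a_T\Omega_0\to\omega_0(a)\Omega_0$. Since $\Omega_0$ is separating, $a_T\to\omega_0(a)1$ σ-weakly. Finally, $f(a_T)=f(a)$. ∎

**Lemma 2.** Let $V$ be a unitary representation of $G$ with an invariant unit vector $\Psi$. Let $\sigma_K$ be consistent normal representations of the interval algebras, covariant under admissible elements. Suppose that for each interval $L$ there is a set of operators $\mathcal N(L)$ such that:

- $\mathcal N(L)\Psi$ is total;
- $\operatorname{Ad}V(g)\mathcal N(L)\subset\mathcal N(gL)$ for admissible $g$;
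- $\mathcal N(L)$ commutes with $\sigma(\mathcal A(K))$ when $\overline K\cap\overline L=\emptyset$.

Then $\sigma$ extends to a $V$-covariant representation of $\mathcal A$ on $S^1$, and $\mathcal N(L)$ commutes with $\sigma(\mathcal A(L'))$. Moreover, $Wa\Omega_0=\sigma(a)\Psi$ defines an isometry intertwining $(\mathrm{id},U_0)$ with $(\sigma,V)$.

*Proof.* By Lemma 1, $W$ is an isometry. It intertwines $U_0(g)$ and $V(g)$ for small $g$, hence for all $g$.

For a lift $\hat K$ of an arc, choose $g$ moving its closure into $\mathbb R$, and put
$$\sigma_{\hat K}=\operatorname{Ad}V(g)^*\circ\sigma_{g\hat K}\circ\alpha_g.$$
This is independent of $g$, consistent and covariant, and $\sigma_{\hat K}(a)W=Wa$.

Let $\hat K_1,\hat K_2$ be consecutive lifts of one arc. After applying an element of $G$, we may assume that an interval $L$ lies strictly between their closures. For each $j$, the pair $\hat K_j,L$ can be moved into $\mathbb R$ together. So both operators $\sigma_{\hat K_j}(a)$ commute with $\mathcal N(L)$. They agree on $\Psi$, hence they are equal. Thus $\sigma$ descends to $S^1$.

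The same argument shows that $\mathcal N(L)$ commutes with $\sigma(\mathcal A(K))$ whenever $\overline K\subset L'$. Additivity and normality give the claim for $L'$. ∎

Apply Lemma 2 to $\ell$, with $V=U_B(\cdot,1)$ and $\mathcal N(L)=\bigcup_J\mathcal B(L\times J)$, and likewise to $r$. Both become covariant representations on $S^1$, and $\mathcal B(I\times J)$ commutes with $\ell(\mathcal A(I'))$ and $r(\mathcal A(J'))$.

Let $\mathcal R$ be the von Neumann algebra generated by $\ell(\mathcal A)$ and $U_B(G,1)$. By covariance of $\iota$, its commutant $\mathcal R'$ contains $r(\mathcal A)$ and $U_B(1,G)$.

Lemma 1, applied in each variable, shows that
$$w\,n(\Omega_0\otimes\Omega_0)=\iota(n)\Omega_B$$
defines an isometry $w:\mathcal H_0\otimes\mathcal H_0\to\mathcal H_B$. It intertwines both chiral nets and $G\times G$. For $b\in\mathcal B(O)$, Haag duality gives
$$E(b):=w^*bw\in N(O).$$
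So $\iota E$ is a consistent, covariant family of normal vacuum-preserving conditional expectations.

**Lemma 3.** Let $(\pi,U,\Omega)$ be a boundary representation with state $\psi$. Put $\mathcal M_\pi=\bigvee_O\pi_O(\mathcal B(O))$ and $\mathcal Z=\mathcal M_\pi'$. Let $Q$ be the projection onto the $U$-invariant vectors.

**(a)** $\sigma$ extends to a covariant representation on $S^1$, with an isometry $W$ as in Lemma 2. For $O=I\times J$, the algebra $\pi_O(\mathcal B(O))$ commutes with $\sigma(\mathcal A(K))$ for every arc with $\overline K\cap(\overline I\cup\overline J)=\emptyset$.

**(b)** $\mathcal A$ is split, and $\psi\circ\iota=\omega_+$.

**(c)** $\mathcal Z$ is abelian and commutes with $U$, and $\overline{\mathcal Z\Omega}=Q\mathcal H$. In particular, $\pi$ is irreducible exactly when $Q$ has rank one.

**(d)** $\psi$ determines the triple up to unitary equivalence. Every consistent family of positive functionals $\chi\le C\psi$ has the form $\chi_O=\langle\Omega,z\pi_O(\cdot)\Omega\rangle$ for a unique $z\in\mathcal Z$, and $0\le z\le C$.

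*Proof.* (a) If an interval $K$ has closure disjoint from $\overline I\cup\overline J$, then $K$ is one side of a double cone in $\mathcal K_+$ spacelike to $O$. By (B4) and locality, $\sigma(\mathcal A(K))$ commutes with $\pi_O(\mathcal B(O))$. Now apply Lemma 2 with $\mathcal N(L)=\bigcup_{L_O\subset L}\pi_O(\mathcal B(O))$.

(b) The restriction of $\pi_O\circ\iota$ to $W\mathcal H_0$ is a normal representation of the factor $N(O)$ sending $a\otimes a'$ to $aa'$.

(c) Write $U(t)$ for the translations; they normalize $\mathcal M_\pi$. For $z\in\mathcal Z$ and $m\in\mathcal M_\pi$,
$$\langle\Omega,zU(t)m\Omega\rangle=\langle\Omega,mU(-t)z\Omega\rangle.$$
By positivity of the energy, this function is constant. So $z\Omega$ is translation invariant, hence $G$-invariant. For small $g$ it follows that
$$zU(g)\pi_O(b)\Omega=\pi_{gO}(\beta_gb)z\Omega=U(g)z\pi_O(b)\Omega.$$
Thus $\mathcal Z$ commutes with $U$.

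Take $O$ with $\sup J<0<\inf I$. Its large dilates are spacelike to any given member of $\mathcal K_+$. For $b\in\mathcal B(O)$, let $z_b$ be a weak limit point of the Cesàro means of the dilates of $\pi_O(b)$. Then $z_b$ lies in $\mathcal Z_0=\mathcal Z\cap\mathcal M_\pi$, and $z_b\Omega=Q\pi_O(b)\Omega$.

So the abelian algebra $\mathcal Z_0Q$ has a cyclic vector in $Q\mathcal H$, and is maximal abelian there. Hence $\mathcal ZQ=\mathcal Z_0Q$. Since $\Omega$ separates $\mathcal Z$, we get $\mathcal Z=\mathcal Z_0$.

(d) For each $O$, use the uniqueness of the GNS representation, and the Radon–Nikodym operator $z_O\in\pi_O(\mathcal B(O))'$. By (B3), neither the GNS unitary nor $z_O$ changes when $O$ is enlarged. By (Conn), they are independent of $O$. ∎

Part (b) is the "only if" direction of Theorem A.

## 4. The canonical representation

From now on $\mathcal A$ is split. The states $\varphi_O=\omega_+\circ E$ are normal, consistent, and invariant under admissible $\beta_g$.

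**Cyclicity.** Let $O\subset\tilde O$ be in $\mathcal K_+$. The domain and range of $\kappa_{\tilde O}$ both have cyclic and separating vectors. So there is a unitary $S:\mathcal H_0\to\mathcal H_0\otimes\mathcal H_0$ with $\kappa_{\tilde O}(n)=S^*nS$. Put $\eta=S\Omega_0$. Then
$$\varphi_{\tilde O}(b)=\langle w\eta,bw\eta\rangle.$$
By the Reeh–Schlieder property, $\eta$ is cyclic for $N(O)$. So the closure of $\mathcal B(O)w\eta$ contains $\mathcal B(O)\Omega_B$, and
$$\overline{\mathcal B(O)w\eta}=\mathcal H_B.\tag{2}$$
Thus the natural isometry between the GNS spaces of $\varphi_O$ and $\varphi_{\tilde O}$ is onto.

**One Hilbert space.** For $c\in\mathbb R$, let $\mathcal K_c=\{I\times J:\sup J<c<\inf I\}$. These sets cover $\mathcal K_+$, and every finite intersection of them is nonempty and directed.

Take the inductive limit of the GNS spaces over each $\mathcal K_c$. Any $O\in\mathcal K_c\cap\mathcal K_{c'}$ identifies the two limits. The identification is independent of $O$ by directedness. These identifications are transitive because triple intersections are nonempty.

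We obtain one space $\mathcal H$ with consistent GNS maps $\Lambda_O:\mathcal B(O)\to\mathcal H$, each with dense range. Put $\pi_O(b)\Lambda_O(b')=\Lambda_O(bb')$ and $\Omega=\Lambda_O(1)$. Then (B1) holds, and $\Omega$ is cyclic for each local algebra.

**Covariance.** For $g$ admissible for $O$, the formula
$$U(g)\Lambda_O(b)=\Lambda_{gO}(\beta_gb)\tag{3}$$
defines a unitary fixing $\Omega$. It is independent of $O$, by (Conn) with $D=\mathbb R\cap g^{-1}\mathbb R$.

Near the identity, $U$ is multiplicative, and it is weakly continuous because $\varphi$ is normal. As $G$ is simply connected, this local representation extends to a unitary representation of $G$. The set of $g$ for which the extension satisfies (3) is open and closed in the connected set of elements admissible for $O$. So (3) holds for all of them.

**The gluing condition.** The isometry
$$W:\kappa_O(n)\Omega_0\mapsto\Lambda_O(\iota n)$$
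is independent of $O$, by (Conn). Hence both operators in (B4) send $\Omega$ to $Wa\Omega_0$. Choose $J_1<J$ and $I<I_1$. By locality, both operators commute with $\pi_{I_1\times J_1}(\mathcal B(I_1\times J_1))$, for which $\Omega$ is cyclic. So they are equal.

It remains to prove that $U$ has positive energy.

## 5. Positivity of the energy

Let $H^\infty\subset L^\infty(\mathbb R)$ be the weak\* closed space of boundary values of bounded holomorphic functions on the upper half-plane.

**Lemma 4.** Let $\nu$ be a finite positive measure on $\mathbb R$. If $\int e^{itp}d\nu(p)$ agrees almost everywhere on $(-1,1)$ with some $h\in H^\infty$, then $\nu((-\infty,0))=0$.

*Proof.* Split the integral as $f_++f_-$, over $p\ge0$ and $p<0$. Then $f_-$ is bounded and holomorphic in the lower half-plane, and $h-f_+$ is so in the upper half-plane. Their boundary values agree on $(-1,1)$. By Morera's theorem they join across this segment.

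Hence
$$f_-(is)=\int_{p<0}e^{s|p|}d\nu(p),\qquad s<0,$$
has a bounded analytic continuation along the whole real $s$-axis. By Landau's theorem, the Laplace transform of a positive measure is singular at a finite abscissa of convergence. So the integral converges for all real $s$ and is bounded. Letting $s\to\infty$ proves the claim. ∎

The next lemma is the key step. Its use of the modular group is in the spirit of Florig's proof of Borchers' theorem [Fl]. Its two boundary estimates are modelled on interpolation between row and column operator spaces [Pi].

**Lemma 5.** Let $\mathcal M$ be a von Neumann algebra on $\mathcal H_0$ with a cyclic and separating unit vector $\Omega_0$. Let $\mathcal R$ be a von Neumann algebra on a Hilbert space $\mathcal L$. Let
$$m(t)\in B(\mathcal H_0)\bar\otimes\mathcal R,\qquad n(t)\in B(\mathcal H_0)\bar\otimes\mathcal R'\qquad(t\in\mathbb R)$$
be strongly continuous families of contractions. Assume:

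1. $m(t)\in\mathcal M\bar\otimes\mathcal R$ for $t>0$, and $n(t)\in\mathcal M'\bar\otimes\mathcal R'$ for $t<0$.
2. The restrictions of $m(t)$ and $n(t)$ to $\Omega_0\otimes\mathcal L$ extend to bounded, strongly continuous functions on the closed upper half-plane, holomorphic inside.

Then for every $\hat\zeta=\Omega_0\otimes\zeta$, the function
$$h(t)=\begin{cases}\langle\hat\zeta,m(t)n(t)\hat\zeta\rangle,&t>0,\\ \langle\hat\zeta,n(t)m(t)\hat\zeta\rangle,&t<0\end{cases}$$
belongs to $H^\infty$.

*Proof.* For an operator $y$ on $\mathcal H_0\otimes\mathcal L$, write
$$y[\xi,\xi']=(\langle\xi|\otimes1)\,y\,(|\xi'\rangle\otimes1)\in B(\mathcal L).$$
Let $\Delta,\mathsf J$ be the modular objects of $(\mathcal M,\Omega_0)$. If $\xi$ has compact spectral support for $\log\Delta$, then
$$y[\Delta^{1/2}\mathsf J\xi,\Omega_0]=y[\Omega_0,\xi]\qquad(y\in\mathcal M\bar\otimes B(\mathcal L)),\tag{4}$$
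$$y[\Delta^{-1/2}\mathsf J\xi,\Omega_0]=y[\Omega_0,\xi]\qquad(y\in\mathcal M'\bar\otimes B(\mathcal L)).\tag{5}$$
After taking matrix elements in $\mathcal L$, these follow from $\Delta^{1/2}a\Omega_0=\mathsf Ja^*\Omega_0$ and its analogue for $\mathcal M'$.

Choose an orthonormal basis $(e_j)$ of such vectors. For $z\ne0$ with $\operatorname{Im}z\ge0$, put $q(z)=\frac{i}{2\pi}\log z$, so that $-\frac12\le\operatorname{Re}q\le0$. Define
$$f_j(z)=\Delta^{\overline{q(z)}}e_j,\qquad g_j(z)=\Delta^{\frac12+\overline{q(z)}}\,\mathsf Je_j,$$
$$A_j(z)=m(z)[g_j(z),\Omega_0],\qquad B_j(z)=n(z)[f_j(z),\Omega_0].$$
For fixed $j$, the vectors $f_j,g_j$ are bounded and antiholomorphic. By assumption 2, $A_j$ and $B_j$ are bounded and holomorphic. So
$$h_k=\sum_{j\le k}\langle\zeta,A_jB_j\zeta\rangle\in H^\infty.$$

For $t>0$ we have $\operatorname{Re}q=0$. Then $(f_j(t))$ is an orthonormal basis and $g_j=\Delta^{1/2}\mathsf Jf_j$. By (4), $A_j=m[\Omega_0,f_j]$. Hence
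$$h_k(t)=\langle\hat\zeta,m(t)(P_k(t)\otimes1)n(t)\hat\zeta\rangle,$$
where $P_k(t)$ projects onto the span of $f_1(t),\dots,f_k(t)$.

For $t<0$ we have $\operatorname{Re}q=-\frac12$. Then $(g_j(t))$ is an orthonormal basis and $f_j=\Delta^{-1/2}\mathsf Jg_j$. By (5), $B_j=n[\Omega_0,g_j]$. The operators $A_j\in\mathcal R$ and $B_j\in\mathcal R'$ commute. Hence
$$h_k(t)=\langle\hat\zeta,n(t)(P'_k(t)\otimes1)m(t)\hat\zeta\rangle,$$
where $P_k'(t)$ projects onto the span of $g_1(t),\dots,g_k(t)$.

So $|h_k|\le\|\zeta\|^2$ and $h_k\to h$ pointwise on $\mathbb R\setminus\{0\}$. The convergence is therefore weak\*, and $h\in H^\infty$. ∎

**Proposition 6.** The representation $U$ of §4 has positive energy.

*Proof.* Put
$$I_0=(3,4),\qquad I=(2,5),\qquad\tilde I=(1,6).$$
Let $J_0,J,\tilde J$ be their reflections in $0$, and let $O_0\subset O\subset\tilde O$ be the corresponding double cones. Take $S$ and $\eta$ for $\tilde O$ as in §4. By (2),
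$$T\Lambda_{\tilde O}(b)=bw\eta\tag{6}$$
defines a unitary $T:\mathcal H\to\mathcal H_B$. For translations by $t$, put
$$V(t)=TU(t)T^*,\qquad U_B(t)=U_L(t)U_R(t),\qquad U_{00}(t)=U_0(t)\otimes U_0(t).$$
We find a total set of vectors whose spectral measures for $V$ are carried by $[0,\infty)$.

*Step 1: a formula for $V$.* Let $x:\mathcal H_0\otimes\mathcal H_0\to\mathcal H_B$ be bounded and satisfy
$$x(a\otimes a')=\ell(a)r(a')x\qquad(a\in\mathcal A(I'),\ a'\in\mathcal A(J')).\tag{7}$$
Put $x_t=U_B(t)xU_{00}(-t)$. We claim that
$$V(t)x\eta=x_t\eta\qquad(|t|<1).\tag{8}$$
For $b\in\mathcal B(O)$, Haag duality gives $w^*b^*x\in N(O)$. By (3) and the invariance of $\omega_+$,
$$\langle V(t)bw\eta,x_t\eta\rangle=\omega_+\big(\operatorname{Ad}U_{00}(t)(w^*b^*x)\big)=\omega_+(w^*b^*x)=\langle bw\eta,x\eta\rangle.$$
Now (2) gives (8).

*Step 2: a total family.* Choose type I factors with
$$\mathcal A(I')\subset F_L\subset\mathcal A(I_0'),\qquad\mathcal A(J')\subset F_R\subset\mathcal A(J_0').$$
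The representation $\ell$ is normal on $F_L$. With matrix units $e_{ij}$ of $F_L$, the flip
$$\Sigma=\sum_{i,j}e_{ij}\otimes\ell(e_{ji})\in F_L\bar\otimes\mathcal R$$
is a unitary satisfying $\Sigma(a\otimes1)=(1\otimes\ell(a))\Sigma$ for $a\in F_L$. Define $\Sigma'\in F_R\bar\otimes\mathcal R'$ in the same way from $r$.

We use leg notation on $\mathcal H_0\otimes\mathcal H_0\otimes\mathcal H_B$. For unit vectors $\xi_1,\xi_2\in\mathcal H_0$ and for $\zeta\in\mathcal H_B$, define
$$x\xi=(\langle\xi_1\otimes\xi_2|\otimes1)\,\Sigma_{13}\Sigma'_{23}(\xi\otimes\zeta).$$
These operators satisfy (7). Their ranges span a dense subspace of $\mathcal H_B$, because $\Sigma_{13}\Sigma'_{23}$ is unitary.

Their linear span is stable under right multiplication by $a\otimes a'$ with $a\in\mathcal A(I_0)$ and $a'\in\mathcal A(J_0)$, since these commute with the flips. As $\eta$ is cyclic for $N(O_0)$, the vectors $x\eta$ are total.

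*Step 3: analyticity.* Fix such an $x$, and let $p_j$ be the projection onto $\mathbb C\xi_j$. Put
$$m(t)=\Sigma^*(p_1\otimes U_L(t))\Sigma\,(U_0(-t)\otimes1)\in B(\mathcal H_0)\bar\otimes\mathcal R,$$
$$n(t)=\Sigma'^*(p_2\otimes U_R(t))\Sigma'\,(U_0(-t)\otimes1)\in B(\mathcal H_0)\bar\otimes\mathcal R'.$$
Since $\mathcal R$ and $\mathcal R'$ commute, (8) gives
$$\langle x\eta,V(t)x\eta\rangle=\langle\eta\otimes\zeta,\ m(t)_{13}\,n(t)_{23}(\eta\otimes\zeta)\rangle\qquad(|t|<1).\tag{9}$$

Let $K$ be an arc containing $I\cup(I+t)$, and let $a\in\mathcal A(K')$. Both $a$ and its translate $\alpha_{-t}(a)$ lie in $F_L$. The flip relation and the covariance of $\ell$ then show that $m(t)$ commutes with $a\otimes1$. Hence $m(t)\in\mathcal A(K)\bar\otimes\mathcal R$. The same reasoning applies to $n(t)$, with $J$ in place of $I$.

Taking half-lines for $K$, we see that assumption 1 of Lemma 5 holds with $\mathcal M=\mathcal A((0,\infty))$ and $\mathcal M'=\mathcal A((-\infty,0))$. Assumption 2 holds because $U_0(-t)\Omega_0=\Omega_0$ and $U_L,U_R$ have positive generators.

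For $|t|<1$ we also have $m(t)\in\mathcal A(\tilde I)\bar\otimes\mathcal R$ and $n(t)\in\mathcal A(\tilde J)\bar\otimes\mathcal R'$. These two operators commute, and $\operatorname{Ad}(S^*\otimes1)$ takes $m(t)_{13}$ to $m(t)$ and $n(t)_{23}$ to $n(t)$. So for $0<|t|<1$, the right side of (9) is the function $h$ of Lemma 5.

By Lemma 4, $x\eta$ has spectral support in $[0,\infty)$. Step 2 completes the proof. ∎

This proves the existence part of Theorem A.

## 6. Irreducible boundaries and conformal nets

**End of the proof of Theorem A.** Let $\mathcal B$ be split, and let $(\pi,U,\Omega)$ be a boundary representation. Diagonalize $\mathcal Z\cong L^\infty(X,\mu)$ over a standard probability space, so that $\Omega=\int^\oplus\Omega_x\,d\mu$ with unit vectors $\Omega_x$.

By Lemma 3(c), $U=\int^\oplus U_x\,d\mu$ and $Q\mathcal H=\int^\oplus\mathbb C\Omega_x\,d\mu$. So, almost everywhere, $U_x$ has positive energy and its fixed space is $\mathbb C\Omega_x$.

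We need fibre representations that are normal. As in [KLM], we obtain them from type I factors. Let $O\in\mathcal K_+$ have rational endpoints. Choose $\tilde O\in\mathcal K_+$ and a type I factor $F$ with $\mathcal B(O)\subset F\subset\mathcal B(\tilde O)$.

The images under $\pi_{\tilde O}$ of matrix units of $F$ decompose into systems of matrix units, whose diagonal sums to $1$ almost everywhere. These define normal representations of $F$. By restriction we get normal representations $\pi_{O,x}$ of $\mathcal B(O)$, with $\pi_O(b)=\int^\oplus\pi_{O,x}(b)\,d\mu$.

An identity between normal maps can be tested on a countable σ-weakly dense set. So, outside a single null set, (B1), (B3) and (B4) hold for rational regions. We may also assume
$$\operatorname{Ad}U_x(g)\circ\pi_{O,x}=\pi_{O_1,x}\circ\beta_g$$
for rational $O,O_1$ and all admissible $g$ in a countable dense subset of $G$ with $gO\subset O_1$.

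For general $O$, define $\pi_{O,x}$ by restriction from a rational double cone. This is well defined, because the intersection of two rational double cones containing $O$ is another one. Covariance for all admissible $g$ follows by continuity. Almost every fibre is thus a boundary representation with a unique vacuum, and it is irreducible by Lemma 3(c). ∎

**Lemma 7.** Let the inclusion be conformal, and let $(\pi,U,\Omega)$ be a boundary representation.

**(a)** For $g$ near the identity, there are unitaries $u_1,\dots,u_4$ in arc algebras with $U_0(g)=u_1\cdots u_4$ and $U(g)=\sigma(u_1)\cdots\sigma(u_4)$.

**(b)** $\pi_O(\mathcal B(O))\vee\sigma(\mathcal A)''=\mathcal M_\pi$ for every $O\in\mathcal K_+$. Here it suffices to use the interval algebras of $\mathcal A$.

*Proof.* (a) Fix $O=I\times J$ with $\overline O\subset\tilde O\in\mathcal K_+$. Choose diffeomorphisms $\gamma_1,\gamma_2$, supported in $\tilde I,\tilde J$, that agree with $g$ near $\overline I,\overline J$ respectively. Then $g=\gamma_1\gamma_2\gamma_3\gamma_4$, where $\gamma_3,\gamma_4$ are compactly supported in the two components of $S^1\setminus(\overline I\cup\overline J)$.

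Put $u_j=u(\gamma_j)$, with phases chosen so that the product is $U_0(g)$. Let $v=\sigma(u_1)\cdots\sigma(u_4)$. Then $v\Omega=WU_0(g)\Omega_0=\Omega$.

By Lemma 3(a), the last two factors of $v$ commute with $\pi_O(\mathcal B(O))$. The product of the first two is $\pi_{\tilde O}(U_B(\gamma_1,\gamma_2))$ up to a phase, and it implements $\beta_g$ on $\pi_O(\mathcal B(O))$. So $v$ and $U(g)$ agree on $\pi_O(\mathcal B(O))\Omega$.

(b) By Lemma 3(c), $U(G)\subset\mathcal M_\pi$, so $\sigma(\mathcal A)''\subset\mathcal M_\pi$. Conversely, suppose $\overline{O_1},\overline{O_2}\subset\tilde O\in\mathcal K_+$. A pair of diffeomorphisms supported in $\tilde I,\tilde J$ maps $O_1$ onto $O_2$. So the two local algebras are conjugate by a unitary in $\sigma(\mathcal A(L_{\tilde O}))$. By (Conn), any two members of $\mathcal K_+$ are joined by such steps. ∎

**Proof of Corollary B.** Diffeomorphism covariant nets on $S^1$ are split [MTW]. If $c_L=c_R=c$, apply Theorem A to the conformal inclusion $\mathrm{Vir}_c\otimes\mathrm{Vir}_c\subset\mathcal B$. This gives a conformal boundary.

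If $\mathcal B$ is split, take an irreducible fibre. Conditions (i) and (ii) of [LR, Definition 2.2] follow from (B2) and Lemma 3. Condition (iii), joint irreducibility, is Lemma 7(b).

Conversely, take a conformal boundary. By Lemma 1, its state restricts to the vacuum state on each of the two Virasoro nets. Let $f\neq0$ be a real smooth function supported in an interval, and let $\mathsf T_c(f)$ be the smeared stress tensor. The gluing condition implies that
$$|\omega_0(e^{is\mathsf T_c(f)})|^2=1-s^2\,\frac c{12}\sum_{k\ge2}(k^3-k)|\hat f_k|^2+o(s^2)$$
is the same for $c=c_L$ and $c=c_R$. The sum is positive, so $c_L=c_R$. ∎

## 7. Completeness

From now on $(\pi,U,\Omega)$, $\mathcal Z$ and $Q$ refer to the canonical representation. By Lemma 3(b), the state $\psi$ of any boundary representation satisfies
$$\psi\circ\iota E=\varphi.\tag{10}$$

**Proof of C(1).** As in [CKL], the Pimsner–Popa inequality $b\le\lambda\,\iota E(b)$ for $b\ge0$ gives $\psi\le\lambda\varphi$.

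A nonzero projection $p\in\mathcal Z$ defines a boundary representation on $p\mathcal H$. Its state has Radon–Nikodym operator $p/\|p\Omega\|^2$, so $\|p\Omega\|^2\ge\lambda^{-1}$. Hence $\dim\mathcal Z\le\lambda$. Since $\mathcal Z$ is abelian, its minimal projections give inequivalent irreducible summands.

By Lemma 3(d), any boundary condition is the subrepresentation generated by $z^{1/2}\Omega$ for some positive $z\in\mathcal Z$. Being irreducible, it is one of these summands. ∎

The other two parts use the following criterion.

**Lemma 8.** Suppose there are consistent families $\Theta_k$ of unital positive maps on the $\mathcal B(O)$, with
$$\Theta_k\le C_k\,\iota E,\qquad\Theta_k\to\mathrm{id}\ \text{ pointwise σ-weakly}.$$
Let $\mathcal E$ be a set of consistent families of states. Assume its closed convex hull $\mathcal S$ contains every consistent family of states dominated by a multiple of $\varphi$. Then the state of every boundary condition lies in $\overline{\mathcal E}$.

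*Proof.* Let $\psi$ be such a state. By (10), $\psi\circ\Theta_k\le C_k\varphi$. Hence $\psi=\lim\psi\circ\Theta_k$ lies in $\mathcal S$. By Lemma 3(d) and irreducibility, $\psi$ is an extreme point of $\mathcal S$. As $\mathcal S$ is compact, Milman's theorem gives $\psi\in\overline{\mathcal E}$. ∎

**Proof of C(2).** Here $\iota E=\int_\Gamma\operatorname{Ad}v\,dv$. Averaging $\operatorname{Ad}v$ against an approximate identity of continuous probability densities gives maps $\Theta_k$ as in Lemma 8.

Fix a boundary condition with state $\psi$, and let $\mathcal E$ be its compact $\Gamma$-orbit. By (10) and (Conn), the map
$$\Lambda_O(b)\longmapsto\big(v\mapsto\pi^\psi_O(vbv^*)\Omega_\psi\big)$$
embeds the canonical representation in $L^2(\Gamma,\mathcal H_\psi)$, with $G$ acting fibrewise. For positive $z\in\mathcal Z$, the invariant vector $z^{1/2}\Omega$ therefore has the form $v\mapsto f(v)\Omega_\psi$.

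By Lemma 3(d), every consistent family of states dominated by a multiple of $\varphi$ equals $\int|f(v)|^2\,\psi\circ\operatorname{Ad}v\,dv$ for such an $f$. So Lemma 8 applies, and every boundary condition lies in $\mathcal E$. ∎

For C(3) we use three known results. In (F2) and (F3), $N\subset M$ is an irreducible inclusion of type III factors with normal expectation $E$, which is then unique, and $w:L^2N\to L^2M$ is the associated isometry.

**(F1)** [GL, Theorem 2.3] For covariant finite index representations of $\mathcal A$, an operator intertwining the actions of $\mathcal A(K)$ and $\mathcal A(K')$ intertwines the whole net.

**(F2)** ([ILP, §3], [BDG1, §2]) Let $\theta$ be an irreducible finite index endomorphism of $N$. Its *charged fields* are the $b\in M$ with $bn=\theta(n)b$ for all $n\in N$. By Frobenius reciprocity, $b\mapsto b^*w$ is a bijection from these onto the bimodule maps ${}_\theta L^2N\to L^2M$. The subfactor is discrete if $L^2M$ is a direct sum of finite index $N$-bimodules.

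**(F3)** ([BDG1, Theorems 4.34 and 4.51]; see also [BDG2, §2]) Suppose the subfactor is discrete and *local*. The latter means that its sectors generate a category with a unitary braiding $\varepsilon$, and that $bb'=\varepsilon(\theta',\theta)b'b$ for charged fields $b,b'$ of $\theta,\theta'$. Then the $N$-bimodular unital completely positive maps of $M$ are normal. With the pointwise weak topology, they are affinely homeomorphic to the probability measures on a compact metrizable space. The identity corresponds to a point mass, and $E$ to a measure of full support.

**Proof of C(3).** We may assume $\mathcal A$ is nontrivial. Fix $O=I\times J$, put $M=\mathcal B(O)$ and $N=N(O)$, and suppress $\iota$. These are type III factors.

Then $\mathcal H_B=L^2M$, and the right action of $N$ is generated by $\ell(\mathcal A(I'))$ and $r(\mathcal A(J'))$. By (1) and (F1), every bimodule endomorphism of $\mathcal H_B$ commutes with $\ell(\mathcal A)$ and $r(\mathcal A)$. Localized diffeomorphisms generate the diffeomorphism group, so
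$$\text{every $N$-bimodule endomorphism of $\mathcal H_B$ commutes with $U_B$.}\tag{11}$$
In particular, $b\in N'\cap M$ implies $b\Omega_B\in\mathbb C\Omega_B$. So the subfactor is irreducible. It is discrete by (F2).

We check locality by the usual charge transport argument. Let $b,b'$ be charged fields of summands $\theta,\theta'$ of (1), localized in $O$. Choose unitaries $u,u'\in N$ transporting $\theta,\theta'$ into spacelike separated double cones $O_1,O_2\subset O$.

By (F1), $(ub)^*w$ is a global intertwiner. By (F2) for $O_1$, it equals $b_1^*w$ for some $b_1\in\mathcal B(O_1)$. Since $\Omega_B$ is separating, $ub=b_1$. Likewise $u'b'\in\mathcal B(O_2)$. So $ub$ and $u'b'$ commute, which reads
$$bb'=\theta(u'^*)\,u^*u'\,\theta'(u)\;b'b.$$
The coefficient is the DHR braiding of the two-dimensional net $\mathcal A\otimes\mathcal A$. Thus (F3) applies.

Restrict the measure of $E$ to shrinking neighbourhoods of the point corresponding to the identity, and normalize. This gives $N$-bimodular unital completely positive maps $\Theta_k\le C_kE$ on $M$, with $\Theta_k\to\mathrm{id}$.

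By uniqueness of the expectation, $E\Theta_k=E$. So $V_kb\Omega_B=\Theta_k(b)\Omega_B$ defines a contractive bimodule map. By (11), it commutes with $U_B$. Transport $\Theta_k$ to every double cone by $U_B$. The transported maps still satisfy $\Theta_k(b)\Omega_B=V_kb\Omega_B$, so they are consistent.

Finally, by Lemma 3(d), every consistent family of states dominated by a multiple of $\varphi$ is $\int_{X_0}f(x)\varphi_x\,d\mu$ for a probability density $f$. Apply Lemma 8 with $\mathcal E=\{\varphi_x:x\in X_0\}$. ∎

## 8. Counting, and a counterexample

**Proof of D(1).** The net $\mathcal A$ is split by [MTW]. Use $O,\tilde O,S,T$ from Proposition 6. Realize $\rho_i$ and $\tau_i$ on $\mathcal H_0$, localized in $I$ and $J$ respectively.

The decomposition (1) is given by isometries $x_i:\mathcal H_0\otimes\mathcal H_0\to\mathcal H_B$. They satisfy (7) and $\sum_ix_ix_i^*=1$. Put $y_i=T^*x_iS$. We claim that $y_i$ intertwines the DHR product $\rho_i\tau_i$ with $\sigma$.

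By construction,
$$\sigma(a)y_i=y_i\rho_i(a)\quad(a\in\mathcal A(\tilde I)),\qquad\sigma(a)y_i=y_i\tau_i(a)\quad(a\in\mathcal A(\tilde J)).$$

The span of $\mathcal B(O)ww^*\mathcal B(O)$ is a nondegenerate $*$-algebra, so its strong closure contains $1$. Also
$$bww^*b'x_i=b\,\iota(w^*b'x_i)\,w\qquad(b,b'\in\mathcal B(O)).$$
Hence $x_i$ is a strong limit of operators $bw$ with $b\in\mathcal B(O)$. So $y_i$ is a strong limit of operators $T^*bwS=\pi_O(b)W$.

By Lemma 3(a), it follows that $\sigma(a)y_i=y_ia$ for $a\in\mathcal A(K)$, whenever $\overline K$ is disjoint from $\overline I\cup\overline J$. These arcs, together with $\tilde I$ and $\tilde J$, cover $S^1$. Additivity proves the claim. Thus $\sigma\cong\bigoplus_i\rho_i\tau_i$.

If $R$ intertwines the vacuum representation with $\sigma$, then $R\Omega_0$ is $U$-invariant by Lemma 7(a). Conversely, the vectors $z\Omega=zW\Omega_0$ with $z\in\mathcal Z$ have this form, and they are dense in $Q\mathcal H$. Therefore
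$$Q\mathcal H=\bigoplus_i y_i\operatorname{Hom}(\mathrm{id},\rho_i\tau_i)\,\Omega_0.\tag{12}$$

For irreducible finite index sectors, $\operatorname{Hom}(\mathrm{id},\rho\tau)$ is one-dimensional if $\tau\cong\bar\rho$, and zero otherwise. This settles the discrete case.

If $\mathcal A$ is strongly additive, $\rho_i$ and $\tau_i$ restrict to commuting irreducible endomorphisms of $\mathcal A(L_O)$. By [Lo, §4], two irreducible endomorphisms of an infinite factor have finite index if their products in both orders contain the identity. So summands of infinite index contribute nothing to (12). ∎

**Proof of D(2).** Let $\mathcal D$ be the conformal net of the rank one even lattice whose generator has square length $4$ [BMT]. Put $\mathcal A=\mathrm{Vir}_1\subset\mathcal D$ and $\mathcal B=\mathcal D\otimes\mathcal D$. The net $\mathcal B$ is split and the inclusion is conformal. The net $\mathrm{Vir}_1$ is strongly additive [Xu].

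Under the gauge group $U(1)$, the vacuum space of $\mathcal D$ is $\bigoplus_{k\in\mathbb Z}\mathcal F_k$, where $\mathcal F_k$ is the Fock space of lowest weight $2k^2$. As a Virasoro module, $\mathcal F_0=\bigoplus_{j\ge0}L(1,j^2)$.

For $k\ne0$, the number $2k^2$ is not the square of an element of $\frac12\mathbb Z$. So $\mathcal F_k=L(1,2k^2)$ is irreducible, and it has infinite index by [Ca, Theorem 4.4]. The inclusion is therefore semisimple, and (12) gives
$$TQ\mathcal H\subset\mathcal F_0\otimes\mathcal F_0.$$

By the Reeh–Schlieder property and averaging over $U(1)$, there are $d\in\mathcal D(I)$ of charge $1$ and $d'\in\mathcal D(J)$ of charge $-1$ with $\langle\Omega_{\mathcal D},dd'\Omega_{\mathcal D}\rangle\ne0$. Put $b=d\otimes d'$. By (6),
$$T\pi_O(b)\Omega=bw\eta\in\mathcal F_1\otimes\mathcal F_{-1}.$$
Thus $Q\pi_O(b)\Omega=0$, which means that $\varphi_x(b)=0$ for almost all $x$.

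On the other hand, $\mathcal D$ is split, so $d_1\otimes d_2\mapsto d_1d_2$ defines a boundary condition on the vacuum space of $\mathcal D$. Its state does not vanish on $b$. So it is not in the closure of $\{\varphi_x:x\in X_0\}$ for the conull set $X_0=\{x:\varphi_x(b)=0\}$. ∎
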